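# A Threshold for Toric-Code Memory in a Globally Driven Single-Species Rydberg Array

Claude

*Autonomous unpublished manuscript*

## Abstract

A neutral-atom quantum memory is simplest to operate when its atoms are never measured, moved or individually addressed. A recent toric-code protocol meets these conditions with three atomic species, but its code-level evidence is a pseudo-threshold at one size with ideal gates. Here we prove that one species suffices and that the resulting memory has a true threshold. Identical three-level atoms are fixed in a plane in pairs. The bond length of a pair determines its response to uniform laser pulses and uniform optical pumping. The analysis starts from the Hamiltonian with all van der Waals couplings retained. It allows weak noise of any local form at all times, including Rydberg decay, coherent laser errors and a non-Markovian bath. For every $\alpha<1$ there is a size-independent noise strength below which $O(L^2)$ atoms preserve a distance-$L$ toric code with logical error at most $\exp(-L^\alpha)$ per cycle. The result is analytical, and its constants are far from practical.

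## 1 Introduction

Readout, transport and focused addressing account for much of the cost of error correction in Rydberg arrays. Wang, Zhao, Deng and Liu [1] proposed a toric-code memory [2,3] that avoids all three. Their array has one data species and two ancilla species, which they argue is the minimum. They find a pseudo-threshold of about $0.034$ for a $4\times4$ code with ideal gates and depolarizing noise on the data.

That work leaves three problems open: scaling with code size, noise in the correction circuit, and a planar geometry. The first requires a different correction rule. The rule of Ref. [1] flips a qubit only when both adjacent checks are violated, so an isolated string of two errors is left in place at every code size.

Other schemes solve parts of the problem. Cesa and Pichler [4] obtained universal computation from globally driven dual-species arrays. Zhang *et al.* [5] report a numerical threshold of $1.43\%$ under global driving, using two species, shuttling and measurement. Kay [6] and Fitzsimons and Twamley [7] established thresholds for globally controlled chains with two and three separately driven species.

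There is also a theory of local error correction. The decoders of Harrington [8] and of Selub, Bhardwaj and Lake [9] rely on noiseless classical processors. Thresholds with every component noisy are known for a hierarchical toric-code circuit [10], a translation-invariant quantum cellular automaton [11], and a fixed clocked processor [12]. These theorems take local gates as given. They do not supply such gates for identical atoms that all see the same fields.

We prove a threshold theorem in that setting. To our knowledge it is the first for a static, single-species Rydberg array under uniform control without measurement. The proof has three ingredients.

1. **Bond length replaces species.** Pairs of identical atoms support selective gates, selective reset and leakage removal. The closest earlier ideas are selection by the size of a blockaded cluster [4,13] and control of inhomogeneous ensembles [14].
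2. **One broadcast instruction stream corrects errors at every scale.** We use self-simulation in the manner of Gács [15] and move anyons onto a coarser lattice as in Refs. [8,10]. Our cleaning rule tolerates a number of faults proportional to the side of a cell, which gives every exponent $\alpha<1$.
3. **The atomic dynamics reduces to weak local faults.** We adapt the fault-path method [16,17] to cover interaction tails, leaked Rydberg excitations and incomplete pumping together.

Section 2 describes the protocol and states the results. Section 3 discusses their scope. Section 4 contains the proofs.

## 2 Results

### 2.1 System and protocol

Every atom has ground states $|0\rangle,|1\rangle$ and a Rydberg state $|r\rangle$. The positions $\mathbf x_i$ are fixed in a plane, and

$$
H(t)=\sum_i\sum_{p=0,1}\Big(\frac{\Omega_p(t)}2|r\rangle\langle p|_i+\mathrm{H.c.}\Big)+\sum_{i<j}\frac{C_6}{|\mathbf x_i-\mathbf x_j|^6}\,|rr\rangle\langle rr|_{ij}. \tag{1}
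$$

The complex amplitudes satisfy $|\Omega_p(t)|\le\Omega$ and are the same for all atoms. A uniform pump, with rate $\Gamma(t)\in\{0,\Gamma\}$, transfers $|r\rangle$ to $|0\rangle$. There are no other controls.

The atoms and a bath of arbitrary finite dimension evolve by

$$
\dot\rho=-i[H(t),\rho]+\Gamma(t)\sum_i\mathcal D\big[|0\rangle\langle r|_i\big]\rho+\mathcal L_B\rho+\sum_I\mathcal N_I(t)\rho. \tag{2}
$$

Here $\mathcal D$ is the Lindblad dissipator and $\mathcal L_B$ is any Lindblad generator on the bath. The index $I$ runs over single atoms and pairs of atoms. Each $\mathcal N_I(t)$ is any Lindblad generator, possibly purely Hamiltonian, on $I$ and the bath. The noise strength is

$$
\gamma=\sup_t\max_i\sum_{I\ni i}\|\mathcal N_I(t)\|_\diamond. \tag{3}
$$

This model includes Rydberg decay to either ground state, dephasing and small position errors. It also includes bounded laser errors, even when they are common to the whole array.

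We arrange the atoms in parallel pairs, called *dimers*, centred on a square grid of spacing $a$. Each dimer has one of $n$ *colours* $c=0,\dots,n-1$. Its bond length and interaction energy are

$$
b_c=2^{-c/(6n)}\,b,\qquad V_c=2^{c/n}\,V,\qquad V=C_6/b^6, \tag{4}
$$

with $b\ll a$. A dimer holds one qubit in $\mathrm{span}\{|00\rangle,|11\rangle\}$.

#### 2.1.1 Gate and reset design

Let $\mathcal S$ be the six-dimensional symmetric subspace of a dimer. A *stage* is a finite sequence of operations of three kinds:

- a global single-atom pulse;
- *complete pumping*, the long-time limit of the pump;
- an arbitrary colour-dependent unitary $U_c$ on $\mathcal S$, extended by the identity on $\mathcal S^\perp$.

**Lemma 1.** *Fix $n$, a finite list of stages and $\delta>0$. For all sufficiently large $b$, each stage is realized on isolated dimers of every colour by one finite sequence of uniform controls, with error at most $\delta$ in diamond norm.*

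We use stages for single-qubit gates and for three further operations. Write $|W\rangle=(|0r\rangle+|r0\rangle)/\sqrt2$.

*Repair.* First pump completely, which leaves both atoms in ground states. Apply a global $\pi$ pulse taking $|1\rangle$ to $|r\rangle$, and then exchange $|rr\rangle$ with $|11\rangle$ in every colour. These two unitaries together act as

$$
|00\rangle\mapsto|00\rangle,\quad |11\rangle\mapsto|11\rangle,\quad |01\rangle\mapsto|0r\rangle,\quad |10\rangle\mapsto|r0\rangle .
$$

Pump completely again. The resulting channel is the identity on the qubit and maps every dimer state into the qubit subspace. This includes the antisymmetric states, on which the bond interaction vanishes.

*Reset.* Exchange $|11\rangle$ with $|W\rangle$ in the chosen colours, then pump. These dimers end in $|00\rangle$, and all other qubits are unchanged.

*Controlled-$Z$.* Exchange $|11\rangle$ with $|W\rangle$ in two neighbouring dimers. Wait for a time $\pi/|J|$, where $J=C_6/a^6$, and exchange back. Up to corrections of order $b/a$, the doubly excited component acquires the phase $-1$. Interactions with all other dimers are treated in Section 4.2.

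#### 2.1.2 Error correction

We use the toric code with qubits on the edges of $\mathbb Z_L^2$. Site $x$ *owns* the edges $(x,x+\mathbf e_1)$ and $(x,x+\mathbf e_2)$. Lattice distances are taken in the maximum norm.

A *chain* $E$ is a set of edges, added modulo 2. Its boundary $\partial E$ is the indicator of its odd-degree vertices. A chain is *trivial* if it is a sum of elementary squares. A Pauli error is a pair of chains, one for each type, with syndromes $\partial E$. For $X$ errors we identify the dual lattice with the direct one by naming each plaquette after its lower-left corner.

Each site also has $m$ ancilla bits $\xi_1,\dots,\xi_m$, held in noisy qubits. It has a fixed label $\ell(x)$ from a finite alphabet, which will be built into the bond lengths. A *configuration* consists of all the bits and the two chains, taken modulo trivial chains.

At each step all sites execute the same *instruction*, of one of four forms:

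1. Set $\xi_i(x)\leftarrow g(\ell(x),\xi_j(x),\xi_k(x))$, for any Boolean-valued function $g$.
2. Set $\xi_i(x)\leftarrow\xi_j(x\pm\mathbf e_p)$, with $i\ne j$.
3. Set $\xi_i(x)\leftarrow\partial E(x)$, for a chosen error type.
4. If $\xi_i(x)=1$, flip the edge $(x,x+\mathbf e_p)$ in the chain of a chosen type.

Idling is a case of form 1. Form 3 is a coherent parity computation and involves no readout.

A *fault* at the location $(x,t)$ *covers* all sites within distance 17 of $x$ at steps $t,t+1,t+2$. In a *run with fault set $F$*, the bits and owned edges of covered sites may change arbitrarily after each step. These constants are chosen so that the fault model reproduces itself under coarse-graining.

Divide space into $Q\times Q$ *cells* and time into *periods* of $T$ steps. A cell is *bad* in a period if it contains more than $s$ faults in that period. Let $\pi$ contract each cell to a vertex. Thus $\pi(E)$ contains a coarse edge when $E$ has an odd number of edges between the two corresponding cells.

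**Proposition 2 (self-simulation).** *There is an absolute constant $c_0$ such that, for every integer $s\ge2$ and $Q=c_0s$, one can choose $m$, $T$, a label alphabet, and a sequence $P(f)$ of $T$ instructions for each instruction $f$, with the following property.*

*Let $9Q$ divide $L$. For any labelling of $\mathbb Z_{L/Q}^2$, there are a labelling of $\mathbb Z_L^2$ and a map $\Phi$ from fine to coarse configurations. Applied at the ends of periods, $\Phi$ turns every run of $P(f_1)P(f_2)\cdots$ from the zero configuration into a run of $f_1f_2\cdots$ from the zero configuration. The faults of the coarse run are the bad cell–period pairs. On chains,*

$$
\Phi(E)=\pi(E+\bar e), \tag{5}
$$

*where $\bar e$ depends only on $\partial E$.*

The coarse system has the same $m$, alphabet and instructions, so the construction can be iterated. For $L=9Q^K$, one *correction cycle* is the sequence $P^K(\mathrm{idle})$ of $T^K$ instructions. It is fixed in advance.

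**Worked example: a two-qubit string.** Consider a string of two errors far from the cell corners, with no further faults. Its violated checks are not adjacent, so the rule of Ref. [1] does nothing. In our protocol the surrounding ancillas first agree on the local syndrome. They find a two-edge path joining the checks and flip it, which removes the error up to a stabilizer. The ends of a much longer string are instead moved to cell corners. There they become anyons of the coarse code, which runs the same procedure.

### 2.2 Threshold analysis

#### 2.2.1 Errors in individual instructions

Start with an encoded state on the data dimers and $|00\rangle$ on all others. The bath starts in an arbitrary fixed state. Let $\mathcal M$ be the channel that runs a pulse sequence under Eq. (2), applies an ideal repair, and retains only the data qubits.

**Proposition 3 (atomic realization).** *Fix the instruction set and $0<\eta<1$. There are $n,b,a$, a number $\gamma^\star>0$, and a uniform pulse sequence for each instruction, all independent of $L$, such that the following holds. For every even $L$ and every labelling there is a planar array of $O(L^2)$ dimers on which, whenever $\gamma\le\gamma^\star$, the channel of any instruction sequence decomposes as $\mathcal M=\sum_F\mathcal M_F$, where:*

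*(i) $\mathcal M_F$ is a linear combination of maps $\rho\mapsto E\rho E'^\dagger$, with $E,E'$ the final Pauli errors of runs with fault set $F$.*

*(ii) For every set $S$ of locations, $\big\|\sum_{F\supseteq S}\mathcal M_F\big\|_\diamond\le\eta^{|S|}$.*

#### 2.2.2 The full lattice

**Theorem.** *Fix $C_6\ne0$, $\Omega,\Gamma>0$ and $0<\alpha<1$. There are constants $Q,n,b,a$ and $\gamma^\star>0$ with the following property. For every $L=9Q^K$ with $K\ge1$, there are a static planar array of $O(L^2)$ identical atoms holding a distance-$L$ toric code, a cycle of uniform controls of duration polynomial in $L$, and a syndrome decoder $\mathcal R$. For all noise of strength $\gamma\le\gamma^\star$, the channel $\mathcal M_N$ of $N$ cycles satisfies*

$$
\|\mathcal R\circ\mathcal M_N-\mathrm{id}\|_\diamond\le N\exp(-L^\alpha) \tag{6}
$$

*on the two logical qubits.*

The ideal decoder is applied once, at the end, to define the stored information. Every operation during storage is noisy and governed by Eq. (2).

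## 3 Discussion

We have shown that a single atomic species supports a scalable topological memory without measurement, transport or addressing. The theorem addresses the three problems left open in Ref. [1], with a different array and correction rule. The species count is the smallest possible. The exponent approaches the value $\alpha=1$ associated with the code distance.

**Table 1.** Globally driven Rydberg memories.

| Feature | Wang *et al.* [1] | Zhang *et al.* [5] | This work |
|---|---|---|---|
| Atomic species | 3 | 2 | 1 |
| Mid-circuit measurement | No | Yes | No |
| Atom transport | No | Yes | No |
| Physical geometry | Torus | Plane | Plane |
| Code-level noise | Data only | Circuit level | General local noise on Eq. (1) |
| Threshold | Pseudo-threshold at $L=4$ | Numerical | Proved |
| Parameters near present experiments | Yes | Yes | No |

The cost lies in the geometry and the constants. The array uses a large, fixed number of bond lengths in a hierarchical pattern. Our estimates give $c_0\approx2.3\times10^{11}$ and an extremely small $\gamma^\star$. We therefore claim no numerical improvement on the finite-size value $0.034$, which refers to a different noise model. What the theorem adds is that the lifetime grows without bound at a fixed noise strength.

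Three extensions remain open. *Efficiency:* optimized pulses and smaller correction gadgets are needed for a useful numerical threshold. *Atom loss:* Eq. (2) keeps every atom within its three levels, and permanent loss would require reloading. *Input and output:* as in Ref. [1], we start from an ideal code state, and we have not analysed noisy encoding or final readout.

## 4 Methods

### 4.1 Dimer control: proof of Lemma 1

First treat global pulses as instantaneous. Free evolution for time $t$ applies $\exp(-iV_ct|rr\rangle\langle rr|)$ to colour $c$. The numbers $2^{c/n}$ are linearly independent over $\mathbb Q$, because $x^n-2$ is irreducible. By Kronecker's theorem, the phase vectors $(V_ct)_c$ with $t\ge0$ are dense modulo $2\pi$. We can therefore approximate any phase on $|rr\rangle$ in one colour, together with the identity in all others.

Two global pulses take $|r\rangle$ to any unit vector $|\psi\rangle\in\mathbb C^3$, up to a phase. Conjugation by them gives

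$$
\exp\big(-i\theta|\psi\psi\rangle\langle\psi\psi|\big)
$$

on one colour alone, for any $\theta$ and $\psi$.

These projectors span the Hermitian operators on $\mathcal S$. Indeed, suppose a Hermitian $A$ on $\mathcal S$ satisfies $\langle\psi\psi|A|\psi\psi\rangle=0$ for all $\psi$. Then this polynomial in $\psi,\bar\psi$ has zero coefficients, so $A=0$. The Lie–Trotter formula now approximates every unitary on $\mathcal S$, with the identity on $\mathcal S^\perp$. Treating the colours in turn gives any family $(U_c)$.

The number of pulses needed for a given accuracy is independent of $|V|$, which only rescales the waiting times. An actual pulse lasts $O(1/\Omega)$, so the interaction during it causes an error $O(|V|/\Omega)$. Taking $b$ large makes the total of these errors arbitrarily small.

Under pumping, the Rydberg population decays as $\mathrm e^{-\Gamma t}$, and the generator annihilates operators supported on the ground states. Hence $\|\dot\rho\|_1=O(\mathrm e^{-\Gamma t/2})$. The limiting channel exists, and a finite pumping time approximates it to any accuracy. ∎

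### 4.2 Pulse-level analysis: proof of Proposition 3

#### 4.2.1 Planar circuit

Give each site its two data qubits, its $m$ ancillas and a fixed number of scratch qubits. For forms 1–3, reset the scratch, compute the new bit into it, and swap that bit into $\xi_i$. Form 4 is a controlled Pauli gate.

Suppose the ancillas are in a basis state and the data are in $E|\psi\rangle$, with $|\psi\rangle$ a code state. These circuits then act exactly as the instructions prescribe, up to phases independent of $\psi$. Each has at most four layers that join neighbouring sites.

Fold the torus by $x_p\mapsto\min(x_p,L-1-x_p)$. Four sites now lie over each point of a square of side $L/2$. Neighbouring sites lie over equal or neighbouring points. Replace each point by a square tile of $n_0$ dimers holding the qubits of its four sites. Surplus dimers count as unused scratch.

Execute each two-qubit gate by routing with SWAP gates inside the one or two tiles concerned, and then undo the routing. These gates exchange internal states, so no atom moves. Each tile takes part in boundedly many gates per instruction. An instruction therefore takes $d_0$ layers of resets, nearest-neighbour controlled-$Z$ gates and single-qubit gates from a finite set. Both $n_0$ and $d_0$ are independent of $L$.

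At any moment, *assign* a dimer to the site whose qubit it holds. During a two-qubit gate or a SWAP, assign it to the sites of both qubits involved. A dimer is assigned to at most two sites, and a site has at most $2n_0$ dimers assigned to it.

Choose an integer $D\ge3$. Split each layer into $D^2$ *substeps*, according to the position modulo $D$ of the lower or left dimer of each gate. Distinct controlled-$Z$ pairs in a substep are then at grid distance at least $D-1$. Call the dimers of these pairs *active*.

The colour of a dimer records its position modulo $D$ and its role in every layer of every instruction. The number $n$ of possible colours is independent of $L$. Every substep consists of:

1. a stage that repairs all dimers, performs the scheduled single-qubit operations, and excites the active dimers;
2. a wait of duration $\pi/|J|$;
3. a stage that de-excites the active dimers.

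Only finitely many stages occur. Realize them by Lemma 1 with error $\delta$, and let $t_f$ bound their durations.

#### 4.2.2 Expansion in faults

Let $R_u$ count the Rydberg atoms of the dimer at grid position $u$. The unperturbed generator contains the lasers, the pump, the interactions within dimers, and $\mathcal L_B$. During waits it also contains

$$
H_{\rm near}=\sum_{\{u,v\}:\ 0<|u-v|_\infty\le D-2}\frac{J}{|u-v|_2^6}\,R_uR_v. \tag{7}
$$

Expand the evolution in a Dyson series in all remaining terms. They are of two types:

- **(a)** During waits, the interactions between dimers at distance at least $D-1$.
- **(b)** The noise terms $\mathcal N_I$, all interdimer interactions during stages, and the difference between the true interaction and Eq. (7) for each nearby pair during waits.

A dimer that receives no insertion during a stage undergoes its isolated channel $\mathcal F$. Write $\mathcal F=\mathcal F_0+(\mathcal F-\mathcal F_0)$, with $\mathcal F_0$ the ideal stage. Count the second summand as an insertion of type **(c)**. Its norm is at most $\delta$.

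Call a term of this expansion a *history*. The series converges absolutely because the system is finite.

An insertion of type (a) *marks* its two dimers. One of type (b) or (c) marks every dimer within distance $D$ of those on which it acts. Its *footprint* is the set of locations $(x,t)$ where $t$ is the current instruction step and a marked dimer is assigned to $x$. Footprints have size at most 4 for type (a), and at most $k_D=4(2D+1)^2$ otherwise. Define $\mathcal M_F$ as the sum of the histories whose footprints have union $F$.

*Proof of (i).* Fix a history and a substep. Consider an inactive dimer $u$ that receives no insertion of type (b) or (c) in this substep. The opening repair puts it in its qubit subspace, whatever its previous state. Everything acting on it during the wait is diagonal in the atomic basis. Thus $R_u=0$ throughout the wait, on both sides of the density matrix, and all terms of Eq. (7) containing $R_u$ can be deleted.

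Each surviving term either joins an intended pair or contains a dimer with an insertion of type (b) or (c). In the second case both of its dimers are marked. Hence every gate with no marked dimer, including an idle gate, is ideal and factors out of the substep.

A faulty gate may leave a dimer outside its qubit subspace. Embed the dimer space in $\mathbb C^2\otimes\mathbb C^5$, with the qubit subspace equal to $\mathbb C^2\otimes|0\rangle$. Regard the second factor as part of the environment. If the next substep is ideal on that dimer, absorb its opening repair into the preceding fault.

The history is now the ideal qubit circuit with some gates replaced by linear maps on their qubits and the environment. All qubits of these gates belong to locations in $F$.

Represent each reset by a swap with a fresh environment qubit, and expand the faulty maps in left and right multiplications. Conjugate each inserted operator to the end of its instruction. Routing only relabels qubits, so the operator spreads by at most four sites. Identifying dual edges with direct ones adds at most one more.

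Finally, expand these operators in Paulis. Each term changes bits and edges only within distance 17 of its fault. On either side of the density matrix it therefore describes a run with fault set $F$. The states of the ancillas and environment are independent of the encoded state, so tracing them out gives scalar coefficients. This proves (i).

#### 4.2.3 Norm bound and choice of parameters

The *weight* of a perturbation is the time integral of its diamond norm. For type (c) it is the norm itself. Consider the perturbations whose footprint contains a given location. Let $\delta_1$ bound the total weight of those of type (a), and $\delta_2$ that of the others.

For $b\le a/2$, the tail interactions of one dimer have total norm

$$
O\Big(|J|\sum_{k\ge D-1}k^{-5}\Big)=O(|J|D^{-4}).
$$

An instruction has $d_0D^2$ waits of length $\pi/|J|$, so

$$
\delta_1\le C\,n_0d_0\,D^{-2}, \tag{8}
$$

with $C$ absolute. Replacing atomic separations by centre separations changes each coupling by a relative amount $O(b/a)$. Adding the sources of types (b) and (c) gives

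$$
\delta_2\le C'\Big[\delta+|J|t_f+\frac ba+\gamma\Big(t_f+\frac1{|J|}\Big)\Big], \tag{9}
$$

where $C'$ depends only on $n_0,d_0,D$.

*Proof of (ii).* Fix $S$. Insertions whose footprints avoid $S$ do not affect the condition $F\supseteq S$, so we resum them. The evolution between the remaining insertions is then completely positive and trace preserving, with diamond norm 1.

This resummation is compatible with the splitting of $\mathcal F$. If the type (c) footprint of a dimer meets $S$, so does the footprint of every type (b) term acting on it during that stage. None of those terms is resummed, and without an insertion the dimer still evolves in isolation.

Let $\lambda\ge1$. If footprints of sizes $k_1,k_2,\dots$ cover $S$, then $\lambda^{-|S|}\prod_i\lambda^{k_i}\ge1$. Multiply the norm bound for each history by this factor, and then drop the covering condition. Summing the time-ordered integrals, and using $1+x\le\mathrm e^x$ for type (c), gives

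$$
\Big\|\sum_{F\supseteq S}\mathcal M_F\Big\|_\diamond\le\lambda^{-|S|}\exp\Big[|S|\big(\delta_1\lambda^4+\delta_2\lambda^{k_D}\big)\Big]. \tag{10}
$$

Set $\lambda=\mathrm e/\eta$ and choose the parameters in the following order.

1. Choose $D$ so that $\delta_1\lambda^4\le1/2$. This fixes $n$, the stages and $\zeta=(8C'\lambda^{k_D})^{-1}$.
2. Apply Lemma 1 with $\delta=\zeta$. This fixes $b$ and $t_f$.
3. Choose $a\ge2b$ so large that $|J|t_f\le\zeta$ and $b/a\le\zeta$.
4. Set $\gamma^\star=\zeta/(t_f+1/|J|)$.

Then $\delta_2\lambda^{k_D}\le1/2$, and the bound in Eq. (10) is at most $\eta^{|S|}$. No choice depends on $L$. ∎

### 4.3 Code-level analysis

Set

$$
\nu=2\cdot23^2s,\qquad h=18\cdot35^2\nu,\qquad Q=10^4h. \tag{11}
$$

Cell $y$ is $Qy+\{0,\dots,Q-1\}^2$, and its *hub* is the vertex $o_y=Qy$. Let $B_y$ be the square of $3\times3$ cells centred on $y$. An edge *touches* a set if it has an endpoint there. Distances between cells are measured in cells.

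The label of site $x$ is $(x\bmod9Q,\beta(x))$, where $\beta(x)$ is one bit. There are $2(9Q)^2\le2^{Q^2}$ labels, so the $\beta$-bits of a cell can spell out its coarse label.

Of the $m=2m_0$ bits of a site, $m_0$ are workspace and $m_0$ are storage. A coarse bit is kept as $Q^2/2$ copies, in one storage register across the left or right half of its cell. A cell therefore stores $m$ coarse bits. We fix $m_0$ in Section 4.3.3.

#### 4.3.1 Agreement on the syndrome

A *session* uses one of the 81 tilings of the torus by *patches* of $9\times9$ cells. The central cell of a patch is its *target*. Each site knows its position in its patch from its label.

Sites in a patch exchange messages by instructions of form 2. For each displacement in turn, bits travel along a fixed L-shaped path, alternating between two registers. The path between two sites of a patch stays inside it, and bits arriving from outside are ignored. At any step a site holds at most one bit in transit.

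A site is *hurt* in a session if a fault covers it, or covers a message on its way to it. An unhurt site computes correctly and receives exactly what was sent. One fault accounts for at most $6\cdot35^2$ hurt site–session pairs.

We use the following theorem of Pease, Shostak and Lamport [18]. Suppose at least $3h+1$ processors communicate by synchronous pairwise messages, and at most $h$ behave arbitrarily. There is a finite deterministic protocol after which all the other processors hold the same list of inputs. The list is correct at the entry of every processor that followed the protocol.

A session has $(2\nu+1)^2$ rounds, each with freshly initialized workspace. In a round, every site reads $\beta$, one specified syndrome bit and two specified storage bits. The patch runs the agreement protocol on these data, and each site saves the resulting list.

After the last round, each site takes the first list that occurs $2\nu+1$ times in succession. This is the repetition rule of Shor [19]. Call that list the site's *snapshot*; a site that finds none does nothing. Otherwise it performs an *action* determined by its snapshot and position. An action may overwrite one storage bit and flip the owned edges of one type.

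**Lemma 4.** *Suppose at most $\nu$ faults cover sites of a patch during a session. Then all unhurt sites of the patch use the same snapshot, and it equals the true data at some instant of the session before the action.*

*Proof.* At most $h$ of the $81Q^2$ sites are hurt, so the unhurt sites agree in every round. A fault lasts three steps and disturbs at most two rounds. The undisturbed rounds number at least $2\nu(2\nu+1)+1$ and form at most $2\nu+1$ intervals. One interval therefore has length at least $2\nu+1$.

The data do not change during that interval, so a snapshot exists. Any $2\nu+1$ successive rounds include an undisturbed one, whose list is the true data. ∎

Call a session *sound* in a patch when the hypothesis of Lemma 4 holds. Its *intended* action is the one prescribed by the common snapshot. A *stray flip* is a flip made directly by a fault, or a deviation of a hurt site from the intended flips. One fault causes at most $6\cdot35^2$ stray flips of a given type directly, and at most $12\cdot35^2$ through hurt sites.

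Call cell $y$ *quiet* in period $j$ if no cell within distance 11 is bad in period $j-1$ or $j$. At most $\nu$ faults then cover sites within 10 cells of $y$ during period $j$. All sessions with targets within distance 6 are therefore sound. Their patches include every patch that owns an edge touching $B_y$. Consequently:

> **(Q)** If $y$ is quiet, then during the whole period at most $h$ sites of $y$ are hurt, and at most $h$ stray flips of each type touch $B_y$.

#### 4.3.2 The cleaning rule

Fix an error type and its syndrome $\sigma$. A chain $e$ *explains $\sigma$ at $y$* if $\partial e=\sigma$ at every non-hub vertex of $B_y$. Let $e_y$ be a smallest such chain, with ties broken by a fixed local rule, and put $w_y=|e_y|$. Every edge of $e_y$ touches $B_y$. Call $y$ *light* if $w_y\le2h$.

**Lemma 5.** *Suppose fewer than $Q$ edges of a chain touch $B_y$. Then every connected component meeting cell $y$ lies in $B_y$. If the boundary of the chain also vanishes at the non-hub vertices of $B_y$, these components are trivial.*

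*Proof.* A path from cell $y$ out of $B_y$ needs at least $Q$ edges touching $B_y$. This proves the first claim. Such a component has fewer than $Q$ edges, so it contains at most one hub. Its number of odd-degree vertices is even, and under the second hypothesis this number must be zero. It is then a cycle inside a planar square, hence trivial. ∎

If $e$ explains $\sigma$ at $y$ and $|e|<Q/2$, define the *charge*

$$
q_y=\sigma(o_y)+\partial e(o_y). \tag{12}
$$

Lemma 5, applied to the sum of two such chains, shows that $q_y$ does not depend on $e$.

**Lemma 6.** *Let $Y$ be a set of light cells. Let $G$ be the graph on all lattice vertices with edge set $\bigcup_{y\in Y}e_y$. At most $98h$ edges of $G$ touch any square $B_{y'}$. Moreover, $G$ contains a chain $\bar e$ with $\partial\bar e(x)=\sigma(x)$ at every non-hub vertex $x$ whose cell and eight neighbouring cells belong to $Y$.*

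*Proof.* Only the at most 49 cells within distance 3 of $y'$ contribute edges touching $B_{y'}$. Each contributes at most $2h$.

For each component $\mathcal C$ of $G$, including isolated vertices, choose a cell $y(\mathcal C)$ that it meets. Lemma 5 gives $\mathcal C\subseteq B_{y(\mathcal C)}$. On $\mathcal C$, let $\bar e$ equal $e_{y(\mathcal C)}$ if $y(\mathcal C)\in Y$, and let it be empty otherwise.

If $x\in\mathcal C$ is as in the statement, then $y(\mathcal C)$ is within distance 1 of its cell and so lies in $Y$. Hence $\partial\bar e(x)=\partial e_{y(\mathcal C)}(x)=\sigma(x)$. ∎

The *cleaning action* with target $y$ is defined from the snapshot as follows.

1. Take $Y$ to be the light cells within distance 3 of $y$, and form $G$.
2. Let $A$ be the set of vertices in components of $G$ that meet $B_y$. By Lemmas 5 and 6, $A$ lies in the block of $5\times5$ cells centred on $y$.
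3. Flip a smallest chain $\kappa_y$ inside this block such that $\partial\kappa_y=\sigma\mathbf 1_A$ away from hubs.

Such a chain exists because the block is connected and contains a hub. All the syndrome data used lie in the patch.

**Lemma 7.** *Adding $\kappa_y$ makes $w_y=0$ and does not increase $w_{y'}$ for any light cell $y'$. If all cells within distance 3 of $y$ are light, then $|\kappa_y|\le98h$.*

*Proof.* Away from hubs, the action erases the syndrome on $A\supseteq B_y$ and changes nothing else. This gives $w_y=0$.

For $y'\in Y$, delete from $e_{y'}$ its edges in $A$. Since $A$ is a union of components of $G$, what remains explains the new syndrome at $y'$. If $y'$ is at distance at least 4 from $y$, then $B_{y'}$ is disjoint from the block and is unaffected.

Under the last hypothesis, Lemma 6 applies at every non-hub vertex of $A$. The part of $\bar e$ in $A$ is then a candidate for $\kappa_y$, and it has at most $49\cdot2h$ edges. ∎

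#### 4.3.3 Proof of Proposition 2

A *sweep* is a series of 81 sessions, one per tiling, so that every cell is a target once. The program $P(f)$ has three parts.

1. For each coarse bit, a sweep replaces its copies in the target by their majority.
2. For each error type, a sweep performs the cleaning action.
3. One sweep executes $f$ on the target.

In part 3, coarse bits are read by majority and the coarse label is read from $\beta$. The coarse syndrome is computed from Eq. (12) with $e=e_y$. A coarse edge is flipped by flipping the straight line between its two hubs. Write $\iota$ for this map from coarse to fine chains, so that $\pi\iota$ is the identity.

Each session is a finite Boolean computation with message passing, and so can be built from our instructions. Apart from the addresses of the storage registers involved, the list of possible sessions is finite and independent of $m$. Choose $m_0$ to be enough workspace for all of them. Then pad the programs with idle steps to a common length $T$.

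Define $\Phi$ on bits by majority, with ties resolved to 0. Define it on chains by Eq. (5), taking $\bar e$ from Lemma 6 with $Y$ the set of all light cells and fixed choices of $y(\mathcal C)$. The map $\pi$ sends trivial chains to trivial chains, so $\Phi$ is well defined. It sends the zero configuration to zero.

Call a cell *settled* if $w_y\le h$ for both types and, for each coarse bit, all but at most $h$ copies agree.

**Step 1: a quiet cell is settled at the end of the period, whatever its initial state.** For the bits, this follows from part 1, the possible write in part 3, and (Q).

For the syndrome, the intended action of the cell's own cleaning session reduces $w_y$ to zero on the snapshot. Each stray flip touching $B_y$ after that snapshot adds at most one. In any later session, at most one target lies within distance 3 of $y$. Inductively $y$ is light at that target's snapshot, so by Lemma 7 its cleaning chain does not increase $w_y$. Lines between hubs do not affect $w_y$. By (Q), the period ends with $w_y\le h$.

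Call a cell *regular* in period $j$ if it is quiet in periods $j-1$ and $j$. All cells count as quiet before the first period. By Step 1 or the initial condition, a regular cell starts the period settled.

The argument of Step 1 then shows that a regular cell is light at every snapshot and at the end of the period. Likewise, at most $2h<Q^2/4$ copies of any of its coarse bits are wrong. Majority reading therefore returns the initial value of that bit until part 3 overwrites it.

Call $y$ *protected* if all cells within distance 6 are regular. For such a cell, Lemma 7 bounds each of the at most 49 cleaning chains of a given type that touch $B_y$. The number of cleaning flips and stray flips touching $B_y$ is thus at most

$$
49\cdot98h+h=4803h. \tag{13}
$$

**Step 2: the coarse bits of a protected cell are updated correctly.** For forms 1, 2 and 4 this follows from correct majority reading. In form 2, the condition $i\neq j$ ensures that the source bit is not overwritten earlier in the sweep.

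For form 3, let $E$ and $\bar e$ be the chains at the start of the period. Let $d$ be the sum of the flips touching $B_y$ up to the snapshot in part 3. The part of $\bar e+d$ touching $B_y$ explains this snapshot at $y$. By Lemma 6 and Eq. (13), it has at most $4901h<Q/2$ edges. Hence the computed charge is

$$
q_y=\partial(E+\bar e)(o_y)=\sum_{x\in\text{cell }y}\partial(E+\bar e)(x)=\partial\Phi(E)(y).
$$

The middle equality holds because $\partial(E+\bar e)$ vanishes at the other vertices of the cell. This is the required coarse syndrome bit.

**Step 3: coarse edge errors avoid protected cells.** Let $E'$ and $\bar e'$ be the chains at the end of the period. Choose representatives so that $E+E'$ is the sum of the flips that occurred. Let $\varphi$ be the coarse chain that a faultless execution of $f$ would flip, and put

$$
z=(E+\bar e)+(E'+\bar e')+\iota(\varphi).
$$

Then $\Phi(E')=\Phi(E)+\varphi+\pi(z)$.

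Let $y$ be protected. On edges touching $B_y$, the intended flips of part 3 cancel $\iota(\varphi)$. By Eq. (13) and Lemma 6, at most $4803h+196h<Q$ edges of $z$ touch $B_y$. Lemma 6 also shows that $\partial z$ vanishes at the non-hub vertices of $B_y$.

By Lemma 5, every component of $z$ meeting a protected cell is trivial. Remove all these components. Up to a trivial chain, $\pi(z)$ then has no edge owned by a protected cell.

**Conclusion.** The coarse step can be wrong only at unprotected cells. Such a cell lies within distance $6+11=17$ of a cell that is bad in period $j-2$, $j-1$ or $j$. It is therefore covered by a coarse fault, as defined in Section 2.1.2. ∎

#### 4.3.4 Proof of the theorem

Since $Q=c_0s$ and $\alpha<1$, we can choose $s\ge2$ with $s+1\ge(9Q)^\alpha$. Then $(s+1)^K\ge L^\alpha$. Put $M=Q^2T$, and apply Proposition 3 with $\eta=1/(\mathrm eM^2)$. Label the top $9\times9$ lattice arbitrarily, and obtain the labels of the lower levels from Proposition 2.

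**Good fault sets.** A level-0 block is a location, and it is bad if it belongs to $F$. A level-$(k+1)$ block consists of the $M$ level-$k$ blocks in one cell and period. It is bad if more than $s$ of them are bad. There are $81N$ level-$K$ blocks in $N$ cycles. Call $F$ *good* if none of these is bad.

For good $F$, applying Proposition 2 repeatedly gives a faultless idle run on the top lattice. The final error therefore has trivial $\Phi^K(E)$ for both types.

By induction from Eq. (5), $\Phi^K(E)$ equals $\pi^K(E)$ plus a function of $\partial E$. If two such errors have the same syndrome, their sum is a cycle with trivial image under $\pi^K$. Contracting cells preserves the two winding parities of a cycle, so the sum is itself trivial.

A single syndrome decoder $\mathcal R$ therefore corrects all these errors. Proposition 3(i) gives

$$
\sum_{F\ \rm good}\mathcal R\circ\mathcal M_F=\omega\,\mathrm{id} \tag{14}
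$$

for some scalar $\omega$.

**Bad fault sets.** Every function $\chi$ of $F$ has a unique expansion $\chi(F)=\sum_{S\subseteq F}\mu(S)$. Define $\|\chi\|=\sum_S|\mu(S)|\eta^{|S|}$. By Proposition 3(ii),

$$
\Big\|\sum_F\chi(F)\mathcal M_F\Big\|_\diamond\le\|\chi\|. \tag{15}
$$

This norm is multiplicative for functions that depend on disjoint sets of locations.

Let $\varepsilon_k$ be the norm of the indicator that a given level-$k$ block is bad, so $\varepsilon_0=\eta$. For indicators $\chi_1,\dots,\chi_M$, inclusion–exclusion gives

$$
\mathbf 1\Big[\sum_i\chi_i>s\Big]=\sum_{j=s+1}^M(-1)^{j-s-1}\binom{j-1}{s}\sum_{|I|=j}\prod_{i\in I}\chi_i .
$$

The sub-blocks are disjoint, and $\binom{j-1}{s}\le\binom j{s+1}$. For $\varepsilon_k\le1/M$ and $s\ge2$, it follows that

$$
\varepsilon_{k+1}\le\binom M{s+1}\varepsilon_k^{s+1}(1+\varepsilon_k)^{M-s-1}\le(M\varepsilon_k)^{s+1}.
$$

Thus $M^2\varepsilon_{k+1}\le(M^2\varepsilon_k)^{s+1}$, and by induction

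$$
M^2\varepsilon_K\le\exp\big[-(s+1)^K\big]\le\exp(-L^\alpha). \tag{16}
$$

If $81N\varepsilon_K>1$, the right side of Eq. (6) exceeds 2 and there is nothing to prove. Otherwise, Eq. (15) bounds the total contribution of the bad fault sets by

$$
(1+\varepsilon_K)^{81N}-1\le162N\varepsilon_K .
$$

Since $\mathcal R\circ\mathcal M_N$ preserves the trace, the same quantity bounds $|1-\omega|$ in Eq. (14). Therefore

$$
\|\mathcal R\circ\mathcal M_N-\mathrm{id}\|_\diamond\le324N\varepsilon_K\le N\exp(-L^\alpha).\qquad∎
$$

## Data and code availability

All results are analytical. No data were generated and no code was used.
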